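\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short construction of canonical models]{A short construction of canonical and minimal models of toric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z\subset(\C^*)^d$ be a nondegenerate hypersurface whose Newton polytope $P$ has nonempty Fine interior $F(P)$. We give a short proof of Batyrev's theorem that $P$ determines a projective model $\wt Z$ with canonical singularities, that minimal models of $Z$ are obtained by crepant morphisms onto $\wt Z$, and that $F(P)$ governs the Kodaira dimension, the Iitaka fibration and the number $(K_{\wt Z})^{d-1}$. The combinatorics reduces to one chain of inequalities on the normal fan of $F((1+\eps)P)$. Batyrev also identifies this fan with the normal fan of the sum of $F(P)$ and the canonical hull of $P$. Our proof avoids this identification. We show that it is true for $d\le 3$ and can fail for $d=4$.
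\end{abstract}

\maketitle

\section{Historical background}

Let $M$ and $N$ be the lattices of characters and of one-parameter subgroups of a torus $\T\cong(\C^*)^d$, $d\ge 2$. Consider a Laurent polynomial $f=\sum_{m\in M}c_m{\bf t}^m$ with a $d$-dimensional Newton polytope $P\subset M_\R$. For a polytope $Q\subset M_\R$ and $\nu\in N_\R$ we put $\Min_Q(\nu):=\min_{x\in Q}\<x,\nu\>$, and we write $Q^\nu$ for the face on which this minimum is attained. The hypersurface $Z=\{f=0\}\subset\T$ is {\em nondegenerate} if each of the polynomials
\[ f^\nu:=\sum_{m\in P^\nu}c_m{\bf t}^m \qquad (\nu\in N), \]
including $f^0=f$, defines a smooth or empty subscheme of $\T$.

Khovanski\u{\i} \cite{Kho77} compactified such hypersurfaces to smooth projective varieties. In birational geometry one asks instead for a {\em minimal model}, by which we mean, as in \cite{Ish99}, a projective model with terminal singularities and nef canonical class. For reflexive $P$ these are the Calabi--Yau varieties of \cite{Bat94}. The general case is controlled by the {\em Fine interior}
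\[ F(P):=\{x\in M_\R \mid \<x,\nu\>\ge \Min_P(\nu)+1\ \ \forall \nu\in N\setminus\{0\}\}, \]
which goes back to Fine \cite{Fin83} and Reid \cite{Rei87}. If $F(P)\ne\emptyset$, its {\em support} is the set
\[ S_F(P):=\{\nu\in N\mid \Min_{F(P)}(\nu)=\Min_P(\nu)+1\}. \]

Ishii \cite{Ish99} proved that $Z$ has a minimal model whenever its Kodaira dimension is nonnegative. One of her two proofs runs the toric Mori program. The other moves the hyperplanes that bound $F(P)$ outwards by small generic amounts, and takes the closure of $Z$ in the toric variety of the resulting simple polytope. Both rely on a separate normality criterion for divisors in log terminal varieties.

Batyrev \cite{Bat23} introduced a model $\wt Z$ that involves no choices, obtained minimal models as its crepant partial resolutions, and computed their invariants. He describes the fan of the ambient toric variety in two ways: as the normal fan of $F((1+\eps)P)$ for small $\eps>0$, and as the normal fan of $F(P)+C(P)$, where
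\[ C(P):=\{x\in M_\R\mid \<x,\nu\>\ge\Min_P(\nu)\ \ \forall\nu\in S_F(P)\} \]
is the {\em canonical hull} of $P$. His proof works with the second description. Giesler \cite{Gie21} used these models to compute all plurigenera. The polytopes $F(\lambda P)$ were studied further by Bohnert \cite{Boh24} and, in another normalization, by Garz\'on Mora and Haase \cite{GH23}, who built on \cite{DHNP13}.

\section{Introduction}

We assume throughout that $F(P)\neq\emptyset$, and we abbreviate
\[ F:=F(P),\quad S:=S_F(P),\quad C:=C(P),\quad k:=\dim F, \]
\[ h:=\Min_P,\qquad \delta:=\Min_F-h. \]
Thus $\delta\ge1$ on $N\setminus\{0\}$, with equality exactly on $S$. The normal fan of a polytope $Q$ is $\Sigma_Q$ and its toric variety is $V_Q$. The set of primitive generators of the rays of a fan $\Sigma$ is $\Sigma[1]$. The volume $\Vol_j$ is normalized to be $1$ on a unimodular $j$-simplex, and it vanishes on polytopes of smaller dimension.

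Our purpose is a short proof of the main result of \cite{Bat23}, in the following form.

\begin{thm}\label{main}
The normal fan $\wt\Sigma$ of $F((1+\eps)P)$ is the same for all small $\eps>0$. It refines $\Sigma_F$, and it has projective simplicial refinements $\wh\Sigma$ with $\wh\Sigma[1]=S$. Take any of them. Let $\varphi:\wh V\to\wt V$ and $\vartheta:\wt V\to V_F$ be the corresponding toric morphisms, and let $\wt Z\subset\wt V$ and $\wh Z\subset\wh V$ be the closures of the nondegenerate hypersurface $Z$.

{\rm (a)} $\wt V$ is $\Q$-Gorenstein with canonical singularities, $\wh V$ is $\Q$-factorial with terminal singularities, and $\varphi$ is crepant.

{\rm (b)} $\wt Z$ and $\wh Z$ are normal $\Q$-Cartier divisors that satisfy the adjunction formula, and their canonical classes are $\Q$-Cartier and semiample. The singularities of $\wt Z$ are canonical, those of $\wh Z$ are terminal, and $\wh Z\to\wt Z$ is crepant. In particular, $\wh Z$ is a minimal model of $Z$.

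{\rm (c)} The Kodaira dimension of $\wt Z$ is $\min\{k,d-1\}$. The morphism $\wt Z\to V_F$ is birational onto its image if $k=d$, and surjective of degree $2$ if $k=d-1$. If $k\le d-2$, it is the Iitaka fibration. Its general fiber is then the closure, in a canonical toric $\Q$-Fano variety, of an irreducible nondegenerate hypersurface of dimension $d-1-k$ and Kodaira dimension $0$.

{\rm (d)} One has
\[ (K_{\wh Z})^{d-1}=(K_{\wt Z})^{d-1}=
\begin{cases}
\Vol_d(F)+\sum_Q\Vol_{d-1}(Q) & \text{if } k=d,\\
2\Vol_{d-1}(F) & \text{if } k=d-1,\\
0 & \text{if } k\le d-2,
\end{cases} \]
where $Q$ runs over the facets of $F$.
\end{thm}

The variety $\wt V$ depends only on $P$. Following Batyrev, we call $\wt Z$ the {\em canonical model} of $Z$.

The idea is to write down the condition that a vertex of $F((1+\eps)P)$ belongs to this polytope. It yields a constant $c>0$ such that
\[ c\,(\ell(\nu)-1)\ \le\ \delta(\nu)-1\ \le\ \ell(\nu)-1\qquad\forall\nu\in N\setminus\{0\}, \]
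where $\ell$ is the piecewise linear function of $K_{\wt V}$. Here $\ell-1$ is the discrepancy function of $\wt V$, and $\delta-1$ is that of the pair $(\wt V,\wt Z)$. So the two discrepancies are nonnegative and vanish simultaneously. Since $h$ takes integer values on $N$, it follows in a few lines that the hypersurfaces contain no orbit of codimension $2$.

These two observations replace the combinatorial part of \cite[\S\S3--6]{Bat23}. The proof of Theorem \ref{main} needs no canonical hulls, no Minkowski decompositions, no limits of polytopes and no case analysis of lattice polygons. Nor does it use Mori theory, vanishing theorems or any result of \cite{Ish99,Bat23}.

Two assertions of \cite{Bat23} are left out of Theorem \ref{main} because they are false in general.
\begin{itemize}
\item The first is the equality $\wt\Sigma=\Sigma_{F+C}$, which is equivalent to the nefness of the divisor $\wt Z$. In Example \ref{flip} the closure of $Z$ in $V_{F+C}$ has a canonical class that is not nef. So only the first of Batyrev's two descriptions of the fan is valid for all $P$. Nothing true is lost by using it: the second makes sense only if $\Sigma_{F+C}[1]\subseteq S$, and in that case the two fans coincide (Theorem \ref{compare}).
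\item The second is the $\Q$-factoriality in \cite[Thm.~8.2]{Bat23}, if it is read as a property of $\wh Z$ rather than of $\wh V$ (Example \ref{quintic}). A further small modification gives a $\Q$-factorial minimal model (Remark \ref{small}).
\end{itemize}

Several ingredients come from earlier work. Following the vertices of a polytope that shrinks to $F$, and computing discrepancies on Khovanski\u{\i}'s model, are ideas of Ishii. Linearly moving vertices are used near $P$ itself in \cite[Thm.~2.15]{GH23}, and all $F(\lambda P)$ appear as slices of one polyhedron in \cite[\S3]{Boh24}. From \cite{Bat23} we take the function $\delta$, the plan of deriving normality from the orbits of codimension $2$, the projection of $P$ along $F$, and the computation behind (d).

In Section 3 we prove the inequalities and part (a). Section 4 contains the proof of (b), and Section 5 the proofs of (c) and (d). Section 6, which is not needed for Theorem \ref{main}, deals with the two assertions above. Section 7 lists some questions.

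\section{The canonical fan}

For a complete fan $\Sigma$ and a function $g$ on $N_\R$ we define a divisor on the toric variety $V_\Sigma$ by
\[ D(g):=-\sum_{\nu\in\Sigma[1]}g(\nu)D_\nu . \]
The canonical divisor is $D(1)$. Since $f$ has order $h(\nu)$ along $D_\nu$, the closure of $Z$ in $V_\Sigma$ is linearly equivalent to $D(h)$. We call $g$ {\em $\Sigma$-linear} if on each cone it is given by an element of $M_\Q$. We use the following standard facts.

\begin{itemize}
\item[(T1)] \cite[Ch.~6, \S13.4]{CLS11} If $g$ is $\Sigma$-linear, then $D(g)$ is $\Q$-Cartier, and its pull-back under a refinement of $\Sigma$ is again $D(g)$. It is nef if and only if it is nonnegative on all invariant curves, if and only if $g=\Min_Q$ for a rational polytope $Q$. In this case $D(g)$ is $\Q$-linearly equivalent to the pull-back of an ample $\Q$-divisor under $V_\Sigma\to V_Q$, and
\[ D(g)^d=\Vol_d(Q),\qquad D(g)^{d-1}\cdot D_\nu=\Vol_{d-1}(Q^\nu). \]
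\item[(T2)] \cite{Rei83}, \cite[\S11.4]{CLS11} Suppose that a $\Sigma$-linear function $\ell$ equals $1$ on $\Sigma[1]$ and is $\ge1$ on $N\setminus\{0\}$. Then $V_\Sigma$ has canonical singularities. They are terminal if $\ell>1$ at all nonzero lattice points outside $\Sigma[1]$.
\item[(T3)] \cite[\S11.1]{CLS11} Every fan has a regular refinement. If $\Sigma$ is projective and $A\supseteq\Sigma[1]$ is a finite set of primitive vectors, then star subdivisions give a projective simplicial refinement whose set of ray generators is $A$.
\item[(T4)] \cite{Hoc72} Normal toric varieties are Cohen--Macaulay.
\item[(T5)] \cite{Kho77} If $\Sigma$ is a regular refinement of $\Sigma_P$, then the closure $\overline Z$ of $Z$ in $V_\Sigma$ is smooth and transversal to all orbits.
\end{itemize}

The variety $\overline Z$ is the preimage of an ample divisor on $V_P$ under a morphism with connected fibers. As $d\ge2$, it is connected. Hence $Z$ is irreducible.

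For $s\ge0$ consider the Fine adjoint polytope of \cite{GH23},
\[ F_s:=\{x\in M_\R\mid\<x,\nu\>\ge h(\nu)+s\ \ \forall\nu\in N\setminus\{0\}\}. \]
We have $F_1=F$ and $F((1+\eps)P)=(1+\eps)F_{1/(1+\eps)}$.

\begin{rem}\label{finite}
Let $\Sigma$ be a regular refinement of $\Sigma_P$. Every $\nu\in N\setminus\{0\}$ is a sum $\nu_1+\dots+\nu_r$ of elements of $\Sigma[1]$, not necessarily distinct, that lie in one cone. Since $h$ is linear on this cone,
\[ \<x,\nu\>-h(\nu)=\sum_{i=1}^r\bigl(\<x,\nu_i\>-h(\nu_i)\bigr). \]
Hence the finitely many inequalities with $\nu\in\Sigma[1]$ define every $F_s$. In particular, for $s<1$ the polytope $F_s$ contains a neighborhood of $F$ and has dimension $d$. We also get $\delta(\nu)\ge r$. So $S\subseteq\Sigma[1]$ is a finite set of primitive vectors.
\end{rem}

\begin{thm}\label{key}
There is $s_0\in(0,1)$ such that the polytopes $F_s$, $s_0<s<1$, have the same normal fan $\wt\Sigma$. One has $\wt\Sigma[1]\subseteq S$, the function $\Min_F$ is $\wt\Sigma$-linear, and there is a $\wt\Sigma$-linear function $\ell$ such that, for these $s$,
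\begin{equation}\label{ample}
\Min_{F_s}=\Min_F-(1-s)\,\ell
\end{equation}
and
\begin{equation}\label{chain}
(1-s)(\ell(\nu)-1)\ \le\ \delta(\nu)-1\ \le\ \ell(\nu)-1\qquad\forall\nu\in N\setminus\{0\}.
\end{equation}
In particular, $\ell\ge1$ on $N\setminus\{0\}$, with equality exactly on $S$.
\end{thm}

\noindent{\bf Proof.}
By Remark \ref{finite}, the set $\{(x,s)\mid 0\le s\le1,\ x\in F_s\}$ is a rational polytope. Choose $s_0$ so that none of its vertices has height in $(s_0,1)$. The vertices of $F_s$, $s_0<s<1$, are then cut out by a fixed set of edges, all of which end at height $1$. The normal cone at such a vertex is spanned by those $\nu\in\Sigma[1]$ whose inequality is an equality along the edge. So it does not depend on $s$.

Let $\sigma$ be one of these cones. Its vertex has the form $v-(1-s)u$ with fixed $u,v\in M_\Q$ and $v\in F$. The condition that this point lies in $F_s$ reads
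\begin{equation}\label{vertex}
(1-s)\bigl(\<u,\nu\>-1\bigr)\ \le\ \<v,\nu\>-h(\nu)-1\qquad\forall\nu\in N\setminus\{0\}.
\end{equation}
If $\nu$ is the primitive generator of a ray of $\sigma$, then equality holds for all $s\in(s_0,1)$. So both sides vanish:
\[ \<u,\nu\>=1,\qquad \<v,\nu\>=h(\nu)+1. \]
Since $v\in F$ and $\Min_F(\nu)\ge h(\nu)+1$, we obtain $\nu\in S$ and $\Min_F(\nu)=\<v,\nu\>$. Thus $v$ minimizes every generator of $\sigma$ on $F$, and therefore $\Min_F=\<v,\cdot\>$ on all of $\sigma$.

Put $\ell:=\<u,\cdot\>$ on $\sigma$. These linear functions equal $1$ on the ray generators, so they glue to a $\wt\Sigma$-linear function. Now (\ref{ample}) holds on each $\sigma$, and the left inequality in (\ref{chain}) is (\ref{vertex}) for $\nu\in\sigma$. Finally, $h$ is concave, so $\delta=\<v,\cdot\>-h$ is convex and positively homogeneous on $\sigma$. It agrees with $\ell$ on the generators of $\sigma$. Hence $\delta\le\ell$.
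\hfill$\Box$

\begin{coro}\label{pair}
If $\nu_1,\nu_2\in S$ lie in one cone of $\wt\Sigma$, then some vertex $m$ of $P$ satisfies $\<m,\nu_1\>=h(\nu_1)$ and $\<m,\nu_2\>=h(\nu_2)$.
\end{coro}

\noindent{\bf Proof.}
Let $m$ be a vertex of $P$ that minimizes $\nu_1+\nu_2$. The numbers $a_i:=\<m,\nu_i\>-h(\nu_i)$ are nonnegative integers. Since $\Min_F$ is linear on the cone, $\delta(\nu_1+\nu_2)=2-a_1-a_2$. On the other hand $\ell(\nu_1+\nu_2)=2$, so $\delta(\nu_1+\nu_2)>1$ by (\ref{chain}). Hence $a_1=a_2=0$.
\hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{main}(a).}
The opening assertions of the theorem follow from Theorem \ref{key} and from (T3) with $A=S$. The function $\ell$ equals $1$ on $\wt\Sigma[1]$ and on $\wh\Sigma[1]=S$. So the canonical divisor is $D(\ell)$ on both varieties, and $\varphi$ is crepant by (T1). The statements on singularities follow from (T2) and the last sentence of Theorem \ref{key}. The variety $\wh V$ is $\Q$-factorial because its fan is simplicial.
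\hfill$\Box$

\section{Canonical and minimal models}

We treat the two models together. Let $(\Sigma',V',Z')$ be either $(\wt\Sigma,\wt V,\wt Z)$ or $(\wh\Sigma,\wh V,\wh Z)$. Since $\Sigma'[1]\subseteq S$, on $V'$ we have
\begin{equation}\label{classes}
Z'\sim D(\Min_F-\ell),\qquad K_{V'}+Z'\sim L:=D(\Min_F).
\end{equation}
By (T1), both divisors are $\Q$-Cartier, and $L$ is the pull-back of an ample class on $V_F$. Let $U\subset V'$ be the smooth open subset formed by the orbits of codimension $\le1$.

\begin{prop}\label{codim}
The set $Z'\setminus U$ has codimension at least $2$ in $Z'$.
\end{prop}

\noindent{\bf Proof.}
We must show that $Z'$ does not contain the orbit of a $2$-dimensional cone $\tau\in\Sigma'$. Apply Corollary \ref{pair} to the two generators of $\tau$. For the resulting vertex $m$, the function ${\bf t}^{-m}f$ is regular on the affine chart of $\tau$ and vanishes on $Z'$. Its restriction to the orbit is a Laurent polynomial with constant term $c_m\ne0$, so it is not identically zero.
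\hfill$\Box$
\medskip

The divisor $Z'$ need not be Cartier, so the next statement requires an argument. We use the usual cyclic cover (cf.\ \cite[Cor.~5.25]{KM98}).

\begin{prop}\label{cm}
The variety $Z'$ is Cohen--Macaulay.
\end{prop}

\noindent{\bf Proof.}
Let $\sigma\in\Sigma'$ be a maximal cone and $R=\C[\check\sigma\cap M]$. The ideal of $Z'$ in $R$ is $I=R\cap f\,\C[M]$. Let $w\in M_\Q$ represent $\Min_F-\ell$ on $\sigma$, so that $\<w,\nu\>=h(\nu)=\ord_{D_\nu}f$ for all ray generators $\nu$ of $\sigma$. Put $M':=M+\Z w$. The ring $R':=\C[\check\sigma\cap M']$ is finite over $R$ and graded by $M'/M$, with $R$ as its part of degree $0$. It contains the homogeneous element $q:={\bf t}^{-w}f$.

For $b\in\C[M]$, each of the conditions ${\bf t}^wb\in R'$ and $fb\in R$ says that $\ord_{D_\nu}b+h(\nu)\ge0$ for all these $\nu$. So $I$ is the part of degree $0$ of $qR'$, and $R/I$ is a direct summand of $R'/qR'$. By (T4), the ring $R'/qR'$ is Cohen--Macaulay of pure dimension $d-1$. As a finite $R/I$-module it therefore has depth $d-1$ at every maximal ideal, and so does its summand $R/I$.
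\hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{main}(b).}
Let $\Sigma$ be a common regular refinement of $\Sigma'$ and $\Sigma_P$. The morphism $\pi:V_\Sigma\to V'$ is an isomorphism over $U$, so $Z'\cap U$ is smooth by (T5). By Propositions \ref{codim} and \ref{cm} and Serre's criterion, $Z'$ is normal. The adjunction formula holds on $Z'\cap U$, and the complement of this set has codimension $\ge2$. Hence
\begin{equation}\label{adj}
K_{Z'}\sim_\Q(K_{V'}+Z')|_{Z'}\sim_\Q L|_{Z'}.
\end{equation}
In particular, $K_{Z'}$ is $\Q$-Cartier and semiample. The divisor $L$ on $\wh V$ is the pull-back of the divisor $L$ on $\wt V$, so $\wh Z\to\wt Z$ is crepant.

On $V_\Sigma$ we have $K_{V_\Sigma}+\overline Z\sim D(h+1)$ and $\pi^*L=D(\Min_F)$. Restricting the difference to $\overline Z$ gives
\begin{equation}\label{disc}
K_{\overline Z}\sim_\Q\pi^*K_{Z'}+\sum_{\nu\in\Sigma[1]\setminus\Sigma'[1]}(\delta(\nu)-1)\,D_\nu|_{\overline Z}.
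\end{equation}
The components of the divisors $D_\nu|_{\overline Z}$ in this sum are mapped into $Z'\setminus U$, so they are exceptional for the resolution $\overline Z\to Z'$. By transversality, every other prime divisor of $\overline Z$ meets $\pi^{-1}(U)$ and is not exceptional. Thus the numbers $\delta(\nu)-1$ in (\ref{disc}) are the discrepancies of this resolution. They are always nonnegative, and they are positive if $\Sigma'[1]=S$.
\hfill$\Box$

\section{The Kodaira dimension and the canonical volume}

Let $N^F\subseteq N$ be the sublattice of vectors that are constant on $F$. It has rank $d-k$ and defines a subtorus $\T^F\subseteq\T$. On $\T$ the morphism $\vartheta$ is the quotient map onto the dense torus $\T/\T^F$ of $V_F$. The projection of $M$ onto the character lattice of $\T^F$ maps $P$ onto a $(d-k)$-dimensional lattice polytope $P^F$, and it maps $F$ to a point $p$.

The subspace $N^F_\R$ is the smallest cone of $\Sigma_F$. Since $\wt\Sigma$ refines $\Sigma_F$, this subspace is the support of a subfan $\wt\Sigma^F\subseteq\wt\Sigma$. In particular, $S\cap N^F$ spans $N^F_\R$ as a cone.

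\begin{prop}\label{fiber}
Let $k<d$.

{\rm (a)} The Fine interior of $P^F$ is $\{p\}$, and its support is $S\cap N^F$.

{\rm (b)} A general fiber of $Z\to\T/\T^F$ is a nondegenerate hypersurface in $\T^F$ with Newton polytope $P^F$.

{\rm (c)} The fibers of $\vartheta$ over $\T/\T^F$ are canonical toric $\Q$-Fano varieties. Their fan is spanned by the faces of ${\rm Conv}(S\cap N^F)$, so it depends only on $P^F$.
\end{prop}

\noindent{\bf Proof.}
(a) For $\nu\in N^F$ we have $\<p,\nu\>-\Min_{P^F}(\nu)=\delta(\nu)$. So $p\in F(P^F)$, and every $y\in F(P^F)$ satisfies $\<y-p,\nu\>\ge0$ for all $\nu\in S\cap N^F$. This forces $y=p$. The support then consists of the $\nu\in N^F$ with $\delta(\nu)=1$.

(b) The fiber over the class of $a\in\T$ is defined by $f_a({\bf t}):=f(a{\bf t})$, ${\bf t}\in\T^F$. For general $a$, the terms of $f$ that restrict to the same character of $\T^F$ do not cancel. Then $f_a$ has Newton polytope $P^F$, and $(f_a)^\nu=(f^\nu)_a$ for all $\nu\in N^F$. The zero scheme of $(f^\nu)_a$ is a fiber of the morphism $\{f^\nu=0\}\to\T/\T^F$, whose source is smooth. There are only finitely many polynomials $f^\nu$, so the claim follows from generic smoothness.

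(c) These fibers are copies of the toric variety $Y$ of the fan $\wt\Sigma^F$. We have $K_Y=D(\ell)$, and $Y$ is canonical by (T2). The divisor $D(\Min_{F_s})$ is ample on $\wt V$, and $\Min_F$ is linear on $N^F_\R$. So (\ref{ample}) shows that $-K_Y$ is ample. The fan of $Y$ is therefore spanned by the faces of the polytope $\{y\in N^F_\R\mid\ell(y)\le1\}={\rm Conv}(S\cap N^F)$.
\hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{main}(c).}
The variety $\wt Z$ has canonical singularities, and $K_{\wt Z}$ is the pull-back of an ample class on $V_F$. Hence $\kappa(\wt Z)=\dim\vartheta(\wt Z)$, and the Iitaka fibration is given by the Stein factorization of $\vartheta|_{\wt Z}$.

If $k=d$, then $\vartheta$ is an isomorphism on $\T$, so it maps $\wt Z$ birationally onto its image. If $k<d$, then a general $f_a$ is not a monomial, so it has zeros and $\vartheta(\wt Z)=V_F$. This proves that $\kappa(\wt Z)=\min\{k,d-1\}$.

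If $k=d-1$, then $P^F$ is a lattice segment whose Fine interior is a point. Its length is thus $2$, and a general $f_a$ has exactly two zeros.

Let $k\le d-2$. For general $a$, the nondegenerate hypersurface $\{f_a=0\}$ is irreducible because $\dim P^F\ge2$. Its Kodaira dimension is $0$ by Proposition \ref{fiber}(a) and the formula just proved. Every component of a general fiber of $\wt Z\to V_F$ has dimension $d-1-k$, whereas $\wt Z\setminus Z$ meets such a fiber in dimension at most $d-2-k$. So the fiber is the closure of $\{f_a=0\}$ in $Y$. In particular it is connected. As $V_F$ is normal, $\wt Z\to V_F$ is its own Stein factorization.
\hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{main}(d).}
The two intersection numbers agree because $\wh Z\to\wt Z$ is crepant. By (\ref{classes}) we have $\wt Z\sim L+\sum_\nu D_\nu$. So (\ref{adj}) and (T1) give
\[ (K_{\wt Z})^{d-1}=L^{d-1}\cdot\wt Z=\Vol_d(F)+\sum_{\nu\in\wt\Sigma[1]}\Vol_{d-1}(F^\nu). \]
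If $k=d$, each facet of $F$ occurs once in the sum, since $\wt\Sigma$ refines $\Sigma_F$. If $k=d-1$, only the two generators $\nu$ of $N^F\cong\Z$ contribute, and $F^\nu=F$ for both. If $k\le d-2$, all terms vanish.
\hfill$\Box$

\section{The canonical hull and two examples}

We now compare $\wt\Sigma$ with the normal fan of $F+C$. The polyhedron $C$ is bounded because $S\supseteq\wt\Sigma[1]$. Since $P\subseteq C$, we have $\Min_C=h$ on $S$.

\begin{thm}\label{compare}
The following conditions are equivalent:

{\rm (i)} $\Sigma_{F+C}[1]\subseteq S$;

{\rm (ii)} $F((1+\eps)P)=F+\eps C$ for all small $\eps>0$;

{\rm (iii)} $\wt\Sigma=\Sigma_{F+C}$;

{\rm (iv)} the divisor $\wt Z$ is nef on $\wt V$.

\noindent
They imply that the divisors $\wt Z$ and $\wh Z$ are semiample and big. They hold if $d\le3$, and also if $k=0$.
\end{thm}

\noindent{\bf Proof.}
For all $\alpha,\beta>0$ the polytope $\alpha F+\beta C$ has normal fan $\Sigma_{F+C}$. This gives (ii)$\Rightarrow$(iii).

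(i)$\Rightarrow$(ii). Both polytopes are $d$-dimensional and have all their facet normals in $S$. So each of them is defined by the inequalities $\<x,\nu\>\ge(1+\eps)h(\nu)+1$ with $\nu\in S$.

(iii)$\Rightarrow$(iv). The function $\Min_C$ is $\wt\Sigma$-linear, and $Z'\sim D(h)=D(\Min_C)$ for both models. By (T1), this divisor is semiample and big.

(iv)$\Rightarrow$(i). By (\ref{classes}) and (T1), $\Min_F-\ell=\Min_Q$ for a polytope $Q$. This function is $\wt\Sigma$-linear and equals $h$ on $S\supseteq\wt\Sigma[1]$. Hence $Q=C$. Now (\ref{ample}) says that $F_s=sF+(1-s)C$, so $\Sigma_{F+C}[1]=\wt\Sigma[1]\subseteq S$.

If $d\le3$, then $\wt Z$ contains no invariant curve (for $d=3$ use Proposition \ref{codim}), so it is nef. If $k=0$, then $\wt Z\sim_\Q-K_{\wt V}$ is ample by Proposition \ref{fiber}(c).
\hfill$\Box$

\begin{ex}\label{flip}
This example was suggested by Francia's threefold flip. Let
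\[ P:=\{x\in\R^4_{\ge0}\mid 2x_1+2x_2-2\le x_3+x_4\le4\}. \]
This is a lattice polytope. Indeed, if $\Delta\subset\R^2$ is the unit triangle, then $P$ is the convex hull of $\Delta\times\{(0,0)\}$, $3\Delta\times\{(4,0)\}$ and $3\Delta\times\{(0,4)\}$.

The six facets of $P$ show that every $x\in F$ satisfies
\[ x_i\ge1\quad(1\le i\le4),\qquad 2x_1+2x_2-1\le x_3+x_4\le3. \]
These inequalities define the segment from $(1,1,1,2)$ to $(1,1,2,1)$. Its endpoints are interior lattice points of $P$, so they lie in $F$. Hence $F$ is this segment. Each of the six inequalities is an equality somewhere on $F$. Thus all facet normals of $P$ belong to $S$, and $C=P$.

Take $\mu=(0,0,1,1)$. The face $(F+C)^\mu=F+\Delta\times\{(0,0)\}$ has dimension $3$, so $\mu\in\Sigma_{F+C}[1]$. But $\delta(\mu)=3-0=3$, so $\mu\notin S$. All conditions of Theorem \ref{compare} therefore fail, and $\Sigma_{F+C}$ has no refinement whose set of ray generators is $S$.

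Moreover, the closure $X$ of $Z$ in $V_{F+C}$ does not have nef canonical class. The vertex $0\in P$ gives a chart $\C^4\subset V_P$. In this chart the closure of $Z$ is smooth and meets the plane $\{t_3=t_4=0\}$ transversally in a line. The fan $\Sigma_{F+C}$ arises from $\Sigma_P$ by cutting along the hyperplane $\{y_3=y_4\}\subset N_\R$. So over our chart $V_{F+C}\to V_P$ is the blow-up of that plane, and an open subset of $X$ is the blow-up of a smooth threefold along a smooth curve. The class $K_X$ has degree $-1$ on the exceptional fibers $\P^1$.
\end{ex}

\begin{rem}
Example \ref{flip} contradicts Theorem 6.3, Corollary 6.4 and Theorem 8.1 of \cite{Bat23} (numbered as in the arXiv version), which are stated for $\Sigma_{F+C}$. The proof of Theorem 6.3 there shows that $C$ is the polytope of the divisor $D(h)$ on $\wt V$, and then takes $\Min_C$ to be the piecewise linear function of this divisor. That step is valid only if the divisor is nef.
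\end{rem}

\begin{ex}\label{quintic}
Let $Z$ be the intersection of the torus of $\P^4$ with the quintic
\[ z_0(z_0^4+z_3^4+z_4^4)+z_1^5+z_2^5=0. \]
The five exponents are affinely independent, so $Z$ is nondegenerate. Regard $P$ as a simplex in the hyperplane $\sum x_i=5$ of $\R^5$. It contains $(1,1,1,1,1)$ in its interior, and the inequalities $x_i\ge1$ show that $F$ is this point. Represent the elements of $N=\Z^5/\Z(1,\dots,1)$ by vectors $a\in\Z^5_{\ge0}$ with $\min_i a_i=0$. Then
\[ \delta(a)=\sum_i a_i-\min\{5a_0,\ a_0+4a_3,\ a_0+4a_4,\ 5a_1,\ 5a_2\}. \]
If the minimum is positive, then $a_0,a_1,a_2>0$ and $a_3a_4=0$, so $\delta(a)\ge a_1+a_2\ge2$. Otherwise $\delta(a)=\sum a_i$. Hence $S$ consists of the five basis vectors, $\wh V=\wt V=\P^4$, and $\wh Z$ is the quintic itself.

Let $\zeta\ne1$ be a fifth root of unity. The two surfaces
\[ \{z_0=z_1+z_2=0\},\qquad\{z_0^4+z_3^4+z_4^4=z_1+\zeta z_2=0\} \]
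lie in the threefold $\wh Z$ and meet in exactly four points. By Krull's principal ideal theorem they are not $\Q$-Cartier. So $\wh Z$ is not $\Q$-factorial.
\end{ex}

\begin{rem}\label{small}
Every projective variety with terminal singularities is the image of a $\Q$-factorial projective variety under a small birational morphism \cite[Cor.~1.4.3]{BCHM10}. Such a morphism is crepant, and its source is again terminal. Applied to $\wh Z$, this gives a $\Q$-factorial minimal model with a crepant morphism onto $\wt Z$. We have not used this result elsewhere.
\end{rem}

\section{Further questions}

\subsection{The Minkowski decomposition}
We do not know a convenient description of the lattice polytopes of dimension $d\ge4$ that satisfy the conditions of Theorem \ref{compare}. By Example \ref{flip}, the equality $C(P)=P$ is not sufficient. Some applications do not depend on the answer. For instance, the proof of the plurigenus formula in \cite{Gie21} uses the $\Q$-factoriality of $\wh V$, the adjunction formula, and the nef divisor $K_{\wh V}+\wh Z$ with polytope $F$. We have obtained all of these for the fan of Theorem \ref{main}.

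\subsection{Factoriality}
Is there a combinatorial criterion, in terms of $P$ and $\wh\Sigma$, for a general $\wh Z$ to be $\Q$-factorial? When it is not $\Q$-factorial, can the small modification in Remark \ref{small} be constructed explicitly from $f$?

\begin{thebibliography}{BCHM10}

\bibitem[Bat94]{Bat94} V.~V. Batyrev, {\em Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. {\bf 3} (1994), 493--535.

\bibitem[Bat23]{Bat23} V.~V. Batyrev, {\em Canonical models of toric hypersurfaces}, Algebr. Geom. {\bf 10} (2023), 394--431; arXiv:2008.05814.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, {\em Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010), 405--468.

\bibitem[Boh24]{Boh24} M.~Bohnert, {\em The Fine interior of dilations of a rational polytope}, arXiv:2412.11163.

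\bibitem[CLS11]{CLS11} D.~Cox, J.~Little, H.~Schenck, {\em Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[DHNP13]{DHNP13} S.~Di Rocco, C.~Haase, B.~Nill, A.~Paffenholz, {\em Polyhedral adjunction theory}, Algebra Number Theory {\bf 7} (2013), 2417--2446.

\bibitem[Fin83]{Fin83} J.~Fine, {\em Resolution and completion of algebraic varieties}, Ph.D. thesis, University of Warwick, 1983.

\bibitem[GH23]{GH23} S.~Garz\'on Mora, C.~Haase, {\em Fine polyhedral adjunction theory}, arXiv:2302.04074.

\bibitem[Gie21]{Gie21} J.~Giesler, {\em The plurigenera of nondegenerate minimal toric hypersurfaces}, arXiv:2112.10523.

\bibitem[Hoc72]{Hoc72} M.~Hochster, {\em Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. {\bf 96} (1972), 318--337.

\bibitem[Ish99]{Ish99} S.~Ishii, {\em The minimal model theorem for divisors of toric varieties}, Tohoku Math. J. {\bf 51} (1999), 213--226.

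\bibitem[Kho77]{Kho77} A.~G. Khovanski\u{\i}, {\em Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. {\bf 11} (1977), 289--296.

\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, {\em Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[Rei83]{Rei83} M.~Reid, {\em Decomposition of toric morphisms}, in: Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 395--418.

\bibitem[Rei87]{Rei87} M.~Reid, {\em Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. {\bf 46}, Part 1 (1987), 345--414.

\end{thebibliography}

\end{document}
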